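# A short potential-function proof of the greedy vector balancing bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czerwiński, Dadush, Ergen, Ghosh, Lasota and Orlikowski proved that greedy balancing of vectors from $[-1,1]T$, where $T\subset\mathbb R^d$ is a finite set of unit vectors, keeps every signed prefix sum within norm $(2/\delta_T)^{d-1}$. We give a half-page proof by writing down a function that no greedy step can increase. The proof uses only Pythagoras and Cauchy–Schwarz, and it gives the stronger bound $d/\delta_T^{\,d-1}$.

## 1. Background and statement

Let $T\subset\mathbb R^d$ be a finite nonempty set of unit vectors. A *flat* is a linear subspace spanned by a subset of $T$. There are finitely many flats, and $\{0\}$ is one of them. Put

$$\delta=\delta_T=\min\{\operatorname{dist}(t,V): V\text{ a flat},\ t\in T\setminus V\}\in(0,1].$$

A *greedy step* moves from a point $y$ to $y+v$, where $v\in[-1,1]T$ and $\langle y,v\rangle\le 0$. Let $G(T)$ be the supremum of the norms of the points reachable from $0$ by greedy steps.

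**Previous results.** The main theorem of Czerwiński et al. [1] is

$$G(T)\le(2/\delta)^{d-1}.$$

Their proof recursively constructs a convex body that greedy steps cannot leave. They also give examples in every even dimension with $G(T)\ge\sqrt{d/2}/\delta$.

For unscaled steps from a finite set, boundedness is the classical perceptron cycling theorem (Minsky and Papert [2], Block and Levin [3]). Amaldi and Hauser [4] gave quantitative versions in terms of a condition number. I cite [2–4] from memory and could not search for work later than [1]. The proof in [1] is the only earlier proof of the displayed bound that I know.

**What is new.** The main contribution is the proof in Section 2, which relies on no cited result. It also improves the factor $2^{d-1}$ to $d$ and allows any starting point.

> **Theorem.** If $x_n$ is reached from $x_0\in\mathbb R^d$ by greedy steps, then
> $$\|x_n\|^2\le\|x_0\|^2+\bigl(d/\delta^{d-1}\bigr)^2.$$
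> In particular, since $d\le 2^{d-1}$,
> $$G(T)\le d/\delta^{d-1}\le(2/\delta)^{d-1}.$$

The idea of using all flats, with one radius for each dimension, comes from [1]. The potential function and the argument for its monotonicity are, to my knowledge, new.

## 2. Proof

Let $r_j=j/\delta^{j-1}$, so that $0=r_0<r_1<\dots<r_d$. Define the *score* of a flat $V$ at a point $x$ to be

$$\operatorname{dist}(x,V)^2+r_{\dim V}^2,$$

and let $\Phi(x)$ be the largest score at $x$. The flat $\{0\}$ has score $\|x\|^2$, and every flat contains $0$, so

$$\|x\|^2\le\Phi(x)\le\|x\|^2+r_d^2.$$

It therefore suffices to show that **a greedy step never increases $\Phi$.**

A nonzero greedy step goes from $y$ to $x=y+at$, where $t\in\pm T$, $0<a\le1$ and $\langle y,t\rangle\le0$. Hence $\langle x,t\rangle\le1$. Among the flats with the largest score at $x$, choose one, $V$, of largest dimension $j$. Write

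$$x=p+q,\qquad t=u+w,\qquad\text{with } p,u\in V\text{ and } q,w\in V^\perp .$$

If $\langle q,w\rangle\le0$, then $\operatorname{dist}(y,V)=\|q-aw\|\ge\|q\|=\operatorname{dist}(x,V)$. Thus $\Phi(y)\ge\Phi(x)$, as required.

Suppose, for a contradiction, that $\langle q,w\rangle>0$. Then $w\ne0$, so $\|w\|=\operatorname{dist}(t,V)\ge\delta$, and $W=V+\mathbb Rt=V+\mathbb Rw$ is a flat of dimension $j+1$. By Pythagoras, the scores of $\{0\}$, $V$ and $W$ at $x$ are, respectively,

$$\|q\|^2+\|p\|^2,\qquad \|q\|^2+r_j^2,\qquad \|q\|^2-\frac{\langle q,w\rangle^2}{\|w\|^2}+r_{j+1}^2 .$$

Since $V$ scores at least as much as $\{0\}$, we have $\|p\|\le r_j$. Therefore

$$0<\langle q,w\rangle=\langle x,t\rangle-\langle p,u\rangle\le1+r_j\|u\|.$$

Since $V$ scores strictly more than $W$, and $\|u\|^2+\|w\|^2=1$, it follows that

$$r_{j+1}^2<r_j^2+\frac{(1+r_j\|u\|)^2}{\|w\|^2}=\frac{1+2r_j\|u\|+r_j^2}{\|w\|^2}\le\left(\frac{1+r_j}{\|w\|}\right)^2.\tag{$*$}$$

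If $j=0$, then $w=t$, and $(*)$ says $1<1$. If $j\ge1$, then $(*)$ gives

$$r_{j+1}<\frac{1+r_j}{\delta}=\frac1\delta+\frac j{\delta^j}\le r_{j+1}.$$

Both are impossible. $\blacksquare$

## 3. Comparison with the original proof

Nothing in this section is needed for the theorem.

**The idea.** On a line, a greedy step can increase $x^2$, but it cannot increase $\max(x^2,1)$. That maximum is $\Phi$ for $d=1$. In general, $\Phi$ may discard the component of $x$ in a flat $V$ and count the fixed amount $r_{\dim V}^2$ instead. The radii grow fast enough that if a greedy step along $t$ moved away from the best flat $V$, then $V+\mathbb Rt$ would score at least as much.

**What is removed.** The proof in [1] has four stages:

1. It builds a body recursively, as a convex hull of Minkowski sums of spheres and lower-dimensional bodies.
2. It bounds the radius of that body by induction on dimension.
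3. It proves a projection property by a second induction, using three geometric cases, two angle lemmas and a further containment claim.
4. It deduces from the projection property that greedy steps stay in the body.

Section 2 replaces all four stages with one formula and a comparison of three of its terms at a single point. It needs no convexity, no induction on dimension, and no information about the trajectory beyond one step.

**The structural theorem of [1] also follows.** Write $\delta=\sin\alpha$ with $0<\alpha\le\pi/2$. The body constructed in [1] has radius at most $\sin(\alpha/2)^{1-d}$. It is *$T$-projective*: if it contains $y$, and $t\in T$, then it contains every $x\in y+\mathbb Rt$ with $|\langle x,t\rangle|\le1$.

To obtain such a body, run the same proof with $r_0=0$ and $r_j=\sin(\alpha/2)^{1-j}$ for $j\ge1$. The case $j=0$ is unchanged. For $j\ge1$ we have $r_j\ge1$, $\|w\|\ge\sin\alpha$ and $\|u\|\le\cos\alpha$. So $(*)$ again gives a contradiction:

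$$r_{j+1}^2<\frac{1+2r_j\|u\|+r_j^2}{\|w\|^2}\le r_j^2\,\frac{2+2\cos\alpha}{\sin^2\alpha}=r_{j+1}^2 .$$

Now let $K=\{x:\Phi(x)\le\Phi(0)\}$. This set is an intersection of round cylinders, one around each flat. It is therefore convex and symmetric, and it lies in the ball of radius $r_d$.

The proof that $\Phi(x)\le\Phi(y)$ used only that $x=y+at$ with $t\in\pm T$, $a\ge0$ and $\langle x,t\rangle\le1$. After possibly replacing $t$ by $-t$, these conditions hold for every $x\in y+\mathbb Rt$ with $|\langle x,t\rangle|\le1$. Hence $K$ is $T$-projective.
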